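# Exact results for the entanglement entropy of superconformal RG interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the interface contribution $\mathcal C^I$ to the sphere entanglement entropy of the holographic RG interfaces between mass deformed $\mathcal N=4$ SYM and the Leigh–Strassler (LS) SCFT. These solutions and their entropy have so far been obtained numerically. We classify the regular supersymmetric interfaces of the five-dimensional model and prove that there is exactly one RG interface for each real mass. We show that $\mathcal C^I$ is the action of a contact form, which fixes its mass dependence in terms of a single one-point function. It also identifies the entropies of the source-free and LS Janus interfaces with areas in a moduli space, giving $\mathcal C^I_{\rm Jan}<2\,\mathcal C^I_0<0$. At large mass we derive a convergent expansion of $\mathcal C^I$ and prove the conjectured critical exponent $\sqrt7-1$.

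## 1 Overview

A conformal interface joins two field theories along a plane and preserves the conformal group of that plane. When the two theories are the endpoints of a renormalization group flow it is called an RG interface [1, 2]. Above two dimensions, few examples are accessible at strong coupling.

One is the family of Arav, Cheung, Gauntlett, Roberts and Rosen [3, 4]. It joins the LS SCFT [5] to $\mathcal N=4$ SYM deformed by a supersymmetric mass $\mu/y_3$, where $y_3$ is the distance from the interface. Their numerical solutions cover all real $\mu$. As $\mu\to+\infty$ they approach a Janus interface between two LS vacua. Both ends of the family are governed by an exponent close to $1.6457$, and [3] asks for a proof that it equals $\sqrt7-1$.

Afxonidis and Rosen [6] computed the interface entropy $\mathcal C^I$ of this family numerically, using the methods of [7, 8], and related it to the on-shell action. They found that it diverges at large $|\mu|$, and their first version reported a power law with exponent close to 2. The LS Janus interface was beyond the reach of that computation.

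The aim of this work is to treat the problem analytically. There are three results.

1. We classify all regular BPS solutions with AdS$_4$ slices. In particular, the RG interface exists and is unique for every real $\mu$, and the LS Janus interface exists and is unique up to symmetry.
2. We obtain an exact first law for $\mathcal C^I(\mu)$. We express the source-free and Janus entropies as areas, which determines their signs and their order.
3. We obtain a convergent large mass expansion,
$$\frac{\mathcal C^I}{N^2}=-\frac{\mu^2}{3}\big(\ln|2\mu|-1-b\big)+\frac5{64}\ln|2\mu|+\text{const}+\dots$$
Here $b\approx-1.400$ is a known constant of the flat Freedman–Gubser–Pilch–Warner (FGPW) flow [9]. The constant terms at $\mu\to\pm\infty$ differ by exactly the Janus entropy.

Some ingredients have precedents. A term $m^2\ln m$ in the entropy of a massive theory is familiar [10, 11], so the form of the leading divergence is expected. Derivatives of interface free energies are related to one-point functions in [12]. Contact structures arise generally from scaling symmetries [13]. Gautason [14] recently solved the $\mathcal N=2^*$ interface equations in closed form, using the same radial coordinate as we do. That solution rests on a hidden integral of motion and concerns a different truncation. We use an invariant cone for the linearized flow instead.

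The plan is as follows. Section 2 reduces the BPS equations to a three-dimensional flow and states the classification. Section 3 defines $\mathcal C^I$ and introduces the contact form. Section 4 gives the results for the entropy, section 5 checks them against holographic renormalization, and section 6 is a discussion. Appendix A treats the boundaries, appendix B proves the classification, and appendix C derives the large mass expansion. All decimal values are taken from the cited literature, and none is used in a proof.

## 2 Holographic RG interfaces

### 2.1 The model

We use the one-mass truncation [15] of $SO(6)$ gauged supergravity. We set the $\mathcal N=4$ AdS$_5$ radius and the AdS$_4$ radius to one, so that $\pi/(2G_N)=N^2$. The metric is $e^{2A}\mathrm ds^2(\mathrm{AdS}_4)-\mathrm dr^2$. The scalars are $\beta$ and $z=\tanh(w/2)$, with $w=\alpha-i\phi$. After a Kähler transformation,
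$$\mathcal K=-4\ln\cos\phi,\qquad \mathcal W=e^{-4\beta}\cosh2w+2e^{2\beta}.$$

Write $t=\tan\phi$ and $T=1+t^2$. The BPS equations, (2.14) of [3], become
$$\begin{aligned}A'+ie^{-A}&=\tfrac13Te^{i\xi}\mathcal W, & \beta'&=-\tfrac1{12}Te^{i\xi}\partial_\beta\mathcal W,\\ \bar w'&=-\tfrac12e^{i\xi}(\partial_w\mathcal W+2it\mathcal W), & \xi'&=2t\alpha'-e^{-A},\end{aligned}\tag{2.1}$$
where $\xi$ is the phase of the Killing spinor. We have reversed the signs of $\alpha$ and $\xi$ relative to [3], to match the sources of [6].

Define
$$c=\cos\xi,\quad \sigma=\sin\xi,\quad C=\cosh2\alpha,\quad y=\frac{\sinh2\alpha}{\sigma},\quad D=e^{6\beta},\quad E=2D-C .$$
The imaginary parts of the first two equations are constraints:
$$e^{-A}=e^{2\beta}T\sigma,\qquad TD=(1-t^2)C-2cty .\tag{2.2}$$
Thus $0<\xi<\pi$, and every field is a function of $(\xi,\phi,y)$. With a dot denoting $\mathrm d/\mathrm ds$, where $\mathrm ds=e^{-4\beta}\mathrm dr$, the remaining equations are
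$$\begin{aligned}\dot\xi&=\sigma(4t^2D-TC),\\ \dot\phi&=-\sigma^2y-ctE,\\ \dot y&=2tCE-cy\,[(1-t^2)C+4t^2D].\end{aligned}\tag{2.3}$$
We call this vector field $V$. Differentiating (2.2) along it gives
$$\begin{aligned}\dot\alpha&=\sigma(tE-cy), & \dot D&=4tyD,\\ \dot A&=cTD+\tfrac23ty, & \dot C&=4ty\sigma^2\Big[D-\frac{C-D}{4\sin^2\phi}\Big].\end{aligned}\tag{2.4}$$
So every solution of (2.3) with $D>0$ solves (2.1). The flow has the symmetries
$$\mathsf Z:(\phi,y)\to(-\phi,-y),\qquad \mathsf P:(s,\xi,\phi,y)\to(-s,\pi-\xi,-\phi,y).$$

The field $V$ extends analytically to the invariant plane $\xi=0$, where it describes flat domain walls. The vacua appear there as equilibria with $y=0$. The $\mathcal N=4$ vacuum has $\phi=0$ and $D=1$. The vacua LS$^\pm$ have $\phi=\mp\pi/6$, $D=\frac12$ and radius $\tilde L=3/2^{5/3}$.

### 2.2 The solutions

Call a solution *regular* if, at each end $r\to\pm\infty$, $A\to\infty$ and the scalars tend to one of these vacua. On the surface $\Sigma=\{\xi=\pi/2\}$,
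$$\dot\xi=-C(1-2t^2+5t^4)/T<0,$$
so an orbit crosses $\Sigma$ at most once. Since $(A-\beta)^{\boldsymbol\cdot}=cTD$ must change sign, a regular solution does cross it. We label the crossing by $\alpha$ and $\eta=\sin2\phi\cosh2\alpha$.

**Theorem 1.** *There are a number $\alpha_J>0$ and an analytic function $H$ on $[0,\alpha_J]$, with $H'<0$, $H(0)=\sqrt3/2$ and $H(\alpha_J)=0$, such that the regular solutions, up to shifts of $r$, are in bijection with*
$$\Diamond=\{\,|\alpha|\le\alpha_J,\ |\eta|\le H(|\alpha|)\,\}.$$

- *Interior points have the $\mathcal N=4$ vacuum at both ends.*
- *The vertices $(0,\mp\sqrt3/2)$ are the LS$^\pm$ vacua.*
- *The vertices $(\pm\alpha_J,0)$ are Janus solutions joining LS$^+$ and LS$^-$.*
- *The four open edges are RG interfaces, permuted by $\mathsf Z$ and $\mathsf P$.*

*The edge $\Gamma$ with $\alpha,\eta<0$ has LS$^+$ at $r\to-\infty$ and $\mathcal N=4$ at $r\to+\infty$. The mass $\mu$, defined in (2.5), is an analytic diffeomorphism from $\Gamma$ onto $\mathbb R$. It tends to $-\infty$ at the vacuum vertex and to $+\infty$ at the Janus vertex.*

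This is the picture suggested by the numerics of [3, 4]. The proof is in appendix B.

### 2.3 The holographic interpretation

At an $\mathcal N=4$ end, shift $r$ so that $A=r+o(1)$. Then
$$\begin{aligned}\phi&\simeq\mu e^{-A},\qquad \alpha\simeq(\mu A+\nu)e^{-2A},\\ \beta&\simeq-\big[\tfrac13\mu^2+\tfrac23\mu(\mu A+\nu)\big]e^{-2A}.\end{aligned}\tag{2.5}$$
In the notation of [3, 6], $\mu=\phi_{(s)}$ is the mass, and $\nu=\alpha_{(v)}$ determines the one-point functions. By Theorem 1, $\nu$ is an analytic function of $\mu$ on $\Gamma$.

At the LS end there are no sources. The operator of dimension $1+\sqrt7$ has an expectation value proportional to a parameter $\zeta$ [3].

The FGPW flow is the orbit in the plane $\xi=0$ that runs from an LS equilibrium to the $\mathcal N=4$ one.

## 3 Interface entanglement entropy

### 3.1 General considerations

For a sphere centred on the interface, the Ryu–Takayanagi area reduces to the integral $\tau=\int e^{2A}\mathrm dr$ [7, 8]. For $p\in\Sigma$, define the renormalized integral over the future half of its orbit by
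$$\begin{aligned}\tau_+(p)&=\lim_{a\to\infty}\Big[\int_p^{A=a}e^{2A}\mathrm dr-\mathcal J(a)\Big],\\ \mathcal J(a)&=\frac{L_*}2e^{2a}+\frac{L_*^3}2\Big(1-\frac23\mu^2\Big)\Big(a+\ln\frac2{L_*}-\frac12\Big).\end{aligned}\tag{3.1}$$
Here $L_*$ is the radius of the limiting vacuum, and $\mu$ is set to zero at an LS end. Define $\tau_-$ in the same way for the past half. Both vanish in a vacuum, and
$$\mathcal C^I=-N^2(\tau_++\tau_-).\tag{3.2}$$

This is the definition (4.17) in the revised version of [6], rewritten with cut-offs at fixed $A$. For $\mu=0$ it is the usual vacuum-subtracted entropy.

The first version of [6] used a quantity that depends on the origin of $r$. Suppose $A\simeq-r/\tilde L+\ln(\tilde L/2)$ at the LS end and $A\simeq r+A_0^+$ at the other. Then that quantity is
$$\mathcal C^I-\tfrac12N^2\big(1-\tfrac23\mu^2\big)(A_0^++\ln2).\tag{3.3}$$
The positive source-free value quoted there refers to (3.3), and not to (3.2).

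### 3.2 The entropy as a contact action

Consider the one-form
$$\lambda=e^{3A}(2t\,\mathrm d\alpha-\mathrm d\xi).$$
The last equation in (2.1) gives $\lambda(\partial_r)=e^{2A}$, so $\tau=\int\lambda$. We claim that
$$\iota_V\mathrm d\lambda=0.\tag{3.4}$$

It suffices to check this on variations with $\delta\xi=2t\,\delta\alpha$. Parametrize them by $\sigma n+im=e^{-i\xi}\delta\bar w$, that is,
$$\delta\alpha=\sigma(cn-m),\qquad\delta\phi=\sigma^2n+cm.$$
Varying (2.2) gives
$$\delta\ln(T\sigma)=2tn,\qquad \delta D=-2ym-2t(C+D)n,\tag{3.5}$$
and hence $3D\,\delta A=2(ym-tEn)$. Also $\dot\phi\,\delta\alpha-\dot\alpha\,\delta\phi=\sigma(ym-tEn)$. Therefore
$$e^{-3A}\mathrm d\lambda(V,\delta)=-3TD\sigma\,\delta A+2T(\dot\phi\,\delta\alpha-\dot\alpha\,\delta\phi)=0 .$$

By (3.4) and Stokes' theorem, the variation of $\tau$ over a family of orbit segments is the difference of $\lambda$ at the two endpoints. We need $\lambda$ on $\Sigma$ and on the cut-off surfaces.

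On $\Sigma$, (2.2) gives
$$\lambda_\Sigma=\frac{f(\phi)\,\mathrm d\alpha}{\cosh2\alpha},\qquad f=\tan2\phi\cos^4\phi,\qquad f'=\frac{2(1-2t^2+5t^4)}{(1-t^4)^2}>0 .$$
So $\mathrm d\lambda_\Sigma$ is an area form. For a region $\Omega\subset\Sigma$ we write
$$|\Omega|=\int_\Omega\frac{f'(\phi)}{\cosh2\alpha}\,\mathrm d\alpha\,\mathrm d\phi .\tag{3.6}$$

On the surface $A=a$, (2.2) gives
$$\lambda=2e^{3a}\big[\tan\xi\,(\mathrm d\beta+t\,\mathrm d\phi)+t\,\mathrm d\alpha\big].$$
At an LS end this is $O(e^{(1-\sqrt7)a})$ by appendix A, so it vanishes in the limit. At an $\mathcal N=4$ end, (2.5) gives
$$\lambda=\tfrac23(1-a)\mu\,\mathrm d\mu-\tfrac43\nu\,\mathrm d\mu+\tfrac23\mu\,\mathrm d\nu+o(1).$$
Subtracting $\mathrm d\mathcal J=-\frac23(a+\ln2-\frac12)\mu\,\mathrm d\mu$ cancels the divergence. We obtain
$$\mathrm d\tau_+=-\lambda_\Sigma-\Theta,\qquad \Theta=\tfrac43\nu\,\mathrm d\mu-\tfrac23\mu\,\mathrm d\nu-\tfrac13(1+2\ln2)\mu\,\mathrm d\mu,\tag{3.7}$$
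on the set of orbits with an $\mathcal N=4$ future. Along $\Gamma$, whose orbits have an LS past,
$$\mathrm d\tau_-=\lambda_\Sigma .\tag{3.8}$$

## 4 RG interface entanglement entropy

### 4.1 Finite deformations

Let $p_0\in\Gamma$ be the source-free interface, with entropy $\mathcal C_0^I$. Let $\mathcal C^I_{\rm Jan}$ be the entropy of the LS Janus solution.

Appendix B shows that the locus $\mu=0$ in the quadrant $\alpha,\eta\le0$ of $\Diamond$ is a monotone arc from the origin to $p_0$. Let $\triangle$ be the region bounded by this arc, the axis $\alpha=0$ and $\Gamma$.

**Theorem 2.** *For every real $\mu$,*
$$\mathcal C^I(\mu)=\mathcal C^I_0+N^2\Big[2\int_0^\mu\nu(\mu')\,\mathrm d\mu'-\frac23\mu\,\nu(\mu)-\frac{1+2\ln2}6\mu^2\Big].\tag{4.1}$$
*The two distinguished entropies are*
$$\mathcal C^I_0=-N^2|\triangle|,\qquad \mathcal C^I_{\rm Jan}=-\tfrac12N^2|\Diamond| .\tag{4.2}$$
*Consequently,*
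$$-\frac{9\sqrt3\,\pi}{32}N^2<\mathcal C^I_{\rm Jan}<2\,\mathcal C^I_0<0 .\tag{4.3}$$

*Proof.* Adding (3.7) and (3.8) gives $\mathrm d\mathcal C^I=N^2\Theta$ on $\Gamma$. This integrates to (4.1).

The form $\Theta$ vanishes along $\mu=0$, and $\tau_+=0$ at the origin. So $\tau_+(p_0)$ is minus the integral of $\lambda_\Sigma$ along that arc. Likewise, $\tau_-(p_0)$ is the integral of $\lambda_\Sigma$ along $\Gamma$ from the vacuum vertex.

In this quadrant $f<0$, and $\alpha$ decreases along both arcs. At each $\alpha$, the arc $\Gamma$ has the larger $|\phi|$. Hence $\tau_++\tau_-=|\triangle|$ at $p_0$.

The Janus solution is $\mathsf P$-invariant. Its two halves therefore satisfy $\tau_+=\tau_-=\int_\Gamma\lambda_\Sigma=\frac14|\Diamond|$, which completes (4.2).

Finally, $\triangle$ is a proper part of one quadrant of $\Diamond$. The diamond is in turn a proper part of the strip $|\phi|\le\pi/6$, whose area is $\pi f(\pi/6)=9\sqrt3\pi/16$. This gives (4.3). ∎

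The LS Janus entropy is thus fixed by the total symplectic area of the moduli space of $\mathcal N=4$ Janus solutions.

Equation (4.1) also gives $\mathrm d\mathcal C^I/\mathrm d\mu=\frac43N^2\nu(0)$ at $\mu=0$. The value found in [3] is $\nu(0)=-0.3553$ in our convention, so this slope is about $-0.47N^2$.

### 4.2 Large deformations

Two constants of the FGPW flow enter the expansion. Normalize its warp factor $\hat A$ by $|\phi|e^{\hat A}\to1$ in the UV, and define
$$b=\lim_{s\to\infty}\Big(\frac y{2\phi}+\ln|\phi|\Big),$$
$$\mathcal I=\lim_{\substack{a_1\to-\infty\\ a_2\to+\infty}}\Big[\int_{\hat A=a_1}^{\hat A=a_2}\frac{2-(1-t^2)y^2-4ty}{4T^2}\,\mathrm ds-\frac{a_2}2+\frac{27a_1}{64}\Big].$$

The first is known numerically. Comparing (2.5) with equations (10) and (11) of [16] gives $b=\sqrt{3/8}\,\hat a_c-\frac12$, where $\hat a_c\simeq-1.4694$ was computed in [9]. Thus $b\approx-1.400$.

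**Theorem 3.** *Let $\gamma=\sqrt7-1$, $\mathcal C_-=0$ and $\mathcal C_+=\mathcal C^I_{\rm Jan}$. For all sufficiently large $\pm\mu$,*
$$\frac{\mathcal C^I}{N^2}=-\frac{\mu^2}3\big(\ln|2\mu|-1-b\big)+\frac5{64}\ln|2\mu|+b_0+\frac{\mathcal C_\pm}{N^2}+\mathcal F_\pm\big(\mu^{-2},|\mu|^{-\gamma}\big),\tag{4.4}$$
*where*
$$b_0=\frac{27}{64}\ln\tilde L-\mathcal I-\frac5{192},$$
*and $\mathcal F_\pm$ are convergent power series with no constant term. The coefficient of $|\mu|^{-\gamma}$ vanishes in $\mathcal F_-$ and is non-zero in $\mathcal F_+$. Moreover,*
$$\nu=\mu\,(b-\ln|\mu|)+\frac5{128\,\mu}+O\big(|\mu|^{-1-\gamma}\big).\tag{4.5}$$
*At both ends of the family, $|\zeta-\zeta_\infty|\,|\mu|^{\gamma}$ tends to a finite non-zero limit, where $\zeta_\infty$ is the limiting value of $\zeta$.*

The proof is in appendix C. The last statement is the exponent conjectured in [3].

The divergence is not a pure power. Its logarithmic derivative is $2+1/\ln|\mu|+\dots$, which approaches 2 slowly.

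The same holds for the quantity (3.3). The orbit spends an interval $\Delta A=\ln|\mu|+O(1)$ near an LS vacuum, so $A_0^+=(1-\tilde L)\ln|\mu|+O(1)$. Hence (3.3) behaves as $-\frac13\tilde LN^2\mu^2\ln|\mu|$.

Combining (4.1), (4.4) and (4.5) gives two further formulae for the Janus entropy:
$$\mathcal C^I_{\rm Jan}=\lim_{\mu\to+\infty}\big[\mathcal C^I(\mu)-\mathcal C^I(-\mu)\big]=2N^2\int_0^\infty\big[\nu(\mu)+\nu(-\mu)\big]\,\mathrm d\mu .\tag{4.6}$$
These are unaffected by adding to $\mathcal C^I$ any even function of $\mu$, such as a finite counterterm.

## 5 On-shell action and anomaly matching

The derivations above do not use holographic renormalization of the action, which therefore provides two checks. Up to scheme dependent multiples of $1$ and $\mu^2$, the renormalized action of [6] is
$$S^{\rm OS}=\frac{\mathrm{vol}(\mathrm{AdS}_4)}{4\pi G_N}\Big[\frac{3\,\mathcal C^I}{2N^2}+\mu\nu\Big].$$
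By (4.1), the $\mu$ derivative of the bracket is $3\nu$, up to a term linear in $\mu$.

The first check is against the one-point functions. The sources of $\phi$, $\alpha$ and $\beta$ are $\mu$, $\mu$ and $-\frac23\mu^2$. So the same derivative should be
$$4\pi G_N\big(\langle\mathcal O_\phi\rangle+\langle\mathcal O_\alpha\rangle-\tfrac43\mu\langle\mathcal O_\beta\rangle\big).$$
Equations (2.20) and (2.21) of [3] reduce this to $3\nu$, again up to a term linear in $\mu$.

The second check is anomaly matching. By (4.5), the $\mu$-independent term in $3\mu\nu$ is $\frac{15}{128}$. In the same units, the trace anomaly on AdS$_4$ of a vacuum of radius $L_*$ is $\frac34L_*^3$ [6]. The difference between the two vacua is $\frac34(1-\frac{27}{32})=\frac{15}{128}$, as the decoupling of the massive fields requires.

## 6 Discussion

We have replaced the numerical description of these interfaces by a classification, exact formulae for the entropy and a convergent large mass expansion. The results hold in classical supergravity, within the one-mass truncation. We have not evaluated $H$, $\nu(\mu)$, $b$ or $\mathcal I$ in closed form.

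It is asked in [6] whether a constant mass on the $\mathcal N=4$ side drives the source-free interface to the LS Janus interface, and how $\mathcal C^I$ would change. By (4.3), it would decrease. If the opposite sign of the mass leads to the LS vacuum, then $\mathcal C^I$ increases along that flow. The existence of both flows would therefore rule out monotonicity under ambient deformations. We have not constructed them.

## A Asymptotic boundary behavior

We use two linearization theorems [17]. An analytic vector field with eigenvalues $\ell_i$ at an equilibrium is analytically conjugate to its linear part in each of the following cases, where $k$ runs over multi-indices with $|k|\ge2$.

- **Poincaré.** All $\ell_i$ have negative real part, and $\ell_i\ne k\cdot\ell$.
- **Siegel.** The $\ell_i$ are distinct, and $|\ell_i-k\cdot\ell|$ is bounded below by a positive constant times a fixed negative power of $|k|$.

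The conjugacy tangent to the identity is unique. It therefore respects the symmetry $\xi\to-\xi$ of (2.3), and also $\mathsf Z$ at the $\mathcal N=4$ point.

### A.1 The $\mathcal N=4$ boundary

The linear part is $\dot\xi=-\xi$, $\dot\phi=-\phi$, $\dot y=2\phi-y$, so Poincaré's theorem applies. There are analytic coordinates $(Y_0,Y_1,Y_2)$, equal to $(\xi,\phi,y)$ up to cubic terms, in which
$$Y_0=e^{-s},\qquad Y_1=\mu e^{-s},\qquad Y_2=2(\mu s+\nu)e^{-s}.$$
Together with (2.2) this gives (2.5). The error terms may be differentiated in $\mu$ and $\nu$.

The combinations
$$\frac1\mu=\frac{Y_0}{Y_1},\qquad B\equiv\frac\nu\mu+\ln|\mu|=\frac{Y_2}{2Y_1}+\ln|Y_1|\tag{A.1}$$
are first integrals. They are analytic wherever $Y_1\ne0$, including on $\xi=0$.

On $\xi=0$ we have $(\ln|\sin\phi|)^{\boldsymbol\cdot}=-E$, and $E\to1$ exponentially. So the FGPW flow has $Y_1\neq0$, and $B=b$ on it.

### A.2 The LS boundary

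Here $\dot\xi=-\frac23\xi$, $\delta\dot\phi=2\delta\phi+y$ and $\dot y=-4\delta\phi-\frac{10}3y$. The eigenvalues are $\frac23(-1,\,-1-\sqrt7,\,-1+\sqrt7)$.

Thus $\ell_i-k\cdot\ell=\frac23(j_1+j_2\sqrt7)$, with integers $j_1=|k|-1\ne0$ and $|j_2|\le|k|+1$. Since $|j_1^2-7j_2^2|\ge1$, Siegel's theorem applies. There are analytic coordinates in which
$$\dot X_0=-\tfrac23X_0,\qquad\dot X_s=-\tfrac23(\gamma+2)X_s,\qquad\dot X_u=\tfrac23\gamma X_u .$$

The $X_0$ axis is the only analytic invariant curve tangent to the $\xi$ direction, so it is the LS vacuum solution. The stable manifold is $X_u=0$. On it, $X_0\sim e^{-A}$, while $\delta\phi$, $\delta\beta$ and $y$ are $O(e^{-(\gamma+2)A})$. Its orbits are labelled analytically by $\zeta\propto X_s/X_0^{\gamma+2}$.

### A.3 Passage near an LS vacuum

Take an analytic family of orbits that crosses the stable manifold transversally at the parameter value $\zeta_\infty$. On the plane $X_0=\epsilon$, the coordinate $X_u$ has a simple zero at $\zeta_\infty$, and $X_s$ is an analytic function of $X_u$.

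The quantities $X_uX_0^\gamma$ and $X_sX_0^{-\gamma-2}$ are conserved. Hence on the exit plane $\Pi=\{|X_u|=\epsilon\}$,
$$X_0^\gamma\propto|\zeta-\zeta_\infty|\big(1+o(1)\big),\qquad X_s=X_0^{\gamma+2}\,g(X_0^\gamma),\tag{A.2}$$
with $g$ analytic. Here $g(0)=0$ exactly when the limiting orbit is the vacuum.

Suppose the orbits leave along the FGPW flow. By (A.1) and the symmetry $\xi\to-\xi$, both $B$ and $\mu X_0$ are analytic functions of $(X_0^2,X_s)$ on $\Pi$. The flow is a diffeomorphism preserving $\xi=0$, so $\mu X_0$ and $\partial B/\partial X_s$ are non-zero at the origin of $\Pi$. In particular $|\mu|\to\infty$, and $\mu$ has the sign of $\phi$ at the LS vacuum.

## B Global structure of the BPS flow

Let $\Sigma_0$ be the strip $|\phi|\le\pi/6$ in $\Sigma$, which is the part where $E\ge0$.

### B.1 The possible futures

**Lemma B.1.** *The set $\{E<0,\ ty<0\}$ is forward invariant, and $E$ decreases in it. An orbit starting with $E\ge0$ and $0\le\xi\le\pi/2$ either enters this set or converges to one of the three equilibria at $\xi=0$.*

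*Proof.* By (2.4),
$$\dot E=4ty\Big[(2-\sigma^2)D+\sigma^2\frac{C-D}{4\sin^2\phi}\Big].$$
Where $E\le0$ we have $t\neq0$, and the bracket is positive. At $y=0$ we have $(ty)^{\boldsymbol\cdot}=2t^2CE$. The locus $y=E=0$ consists of the LS vacua. This proves the first statement, and shows that an orbit can leave $E\ge0$ only by entering the stated set.

Now suppose that $E\ge0$ throughout. The ratio $q=D/C\ge\frac12$ obeys
$$\frac{\dot q}q=\frac{\dot D}D\Big[1-\sigma^2q+\sigma^2\frac{1-q}{4\sin^2\phi}\Big].\tag{B.1}$$

When $ty>0$, (2.2) gives $q\le\cos2\phi$. So $|\phi|\le\pi/6$ and the bracket is at least $\frac12$. Hence $D$ grows by at most a factor of 4 on any interval with $ty>0$. Such an interval cannot begin at $t=0$, where $\dot\phi=-\sigma^2y$. It therefore begins at the initial point, or at $y=0$, where $D\le1$.

When $ty\le0$, (2.3) and (2.4) show that neither $D$ nor $T\sqrt D$ increases. Thus $D$, $T$ and $C\le2D$ are bounded. So is $y$, because
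$$\sigma|y|\le C,\qquad |y|^{\boldsymbol\cdot}\le2|t|CE-cTC|y| .$$
The forward orbit is therefore precompact.

The function $A-\beta$ is non-decreasing. If it were bounded, the limit set would lie in $\Sigma$, which contains no orbit. Hence $\xi\to0$, where $\dot A=\frac13(2TD+1-t^2)\ge\frac23$.

The Einstein equations, which follow from (2.1), imply that $h=A'^2+e^{-2A}=|T\mathcal W|^2/9$ satisfies
$$h'=-\tfrac43A'\big(6\beta'^2+T|w'|^2\big).$$
So $h$ is eventually non-increasing. By LaSalle's principle, $ty=tE=0$ on the limit set. The only compact connected invariant sets with this property are the equilibria. ∎

The lemma divides $\Sigma_0$ into five sets:

- $\mathcal Y$, whose orbits tend to the $\mathcal N=4$ point;
- $\mathcal S^\pm$, whose orbits tend to LS$^\pm$;
- $\mathcal O^\pm$, whose orbits enter $E<0$ with $\mp\phi>0$.

The sets $\mathcal Y$ and $\mathcal O^\pm$ are open.

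Every vacuum has $E\ge0$. By the lemma and its image under $\mathsf P$, a regular solution has $E\ge0$ everywhere, and so crosses $\Sigma$ in $\Sigma_0$.

On $\xi=0$ we have $\dot\phi=-tE$. The unstable branch of an LS point on which $|\phi|$ increases therefore has $E<0$. The other branch has $E>0$ and $ty>0$. These inequalities persist and $D$ increases, so this branch tends to the $\mathcal N=4$ point. It is the FGPW flow.

Nearby orbits inherit these two fates. Hence $\mathcal S^\pm$ locally coincide with the analytic curves cut out by the stable manifolds.

**Lemma B.2.** *The point $(\alpha,\eta)=(\alpha_*,0)$ lies in $\mathcal O^+$ for large $\alpha_*$.*

*Proof.* The orbit enters the region $t<0<y$, where $D$ decreases. The function $G=Ct+cy=(C-D)/\sin2\phi$ starts at zero and obeys
$$\dot G=-2c^2TDy+\big[(1-t^2)cE-2\sigma^2ty\big]G .$$
So $G\le0$ and $q\le1$ in this region. By (B.1), $\dot q/q\le(1-\sigma^2q)\dot D/D$.

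In the time $\int C\,\mathrm ds$, the equations for $(\xi,\phi,\ln C)$ have a regular limit as $\alpha_*\to\infty$. In that limit $\phi$ and $c$ leave zero immediately, so $q$ falls strictly below 1. There is therefore a $\delta_0>0$, independent of large $\alpha_*$, and a time at which $q\le1-\delta_0$ and $D\ge\frac14\cosh2\alpha_*$. From then on, $\dot q/q\le\delta_0\dot D/D$.

If the point is not in $\mathcal O^+$, its orbit reaches or approaches $y=0$, where $D\le1$, with $q\ge\frac12$ all the way. This forces $\cosh2\alpha_*\le4\cdot2^{1/\delta_0}$. ∎

### B.2 An invariant cone

By (3.4), the flow in the time $\tau$ preserves $\ker\lambda$. Any variation can be moved into $\ker\lambda$ by adding a multiple of $V$. We vary
$$\frac{\mathrm d\bar w}{\mathrm d\tau}=-(T\sigma)^2e^{i\xi}(\sigma y+itE)$$
at fixed $\tau$. In the variables of section 3.2 this gives
$$(\sigma n+im)^{\boldsymbol\cdot}=-\delta(\sigma y+itE)-2t(2n+i\delta\alpha)(\sigma y+itE)-i\dot\xi(\sigma n+im).$$
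Using (3.5), the real and imaginary parts are
$$\begin{aligned}\dot n&=-(cTC+4ty)\,n+TC\,m,\\ \dot m&=Kn+(4ty-cTE)\,m,\end{aligned}\tag{B.2}$$
where
$$K=4t^2(2C-D)+2\sigma^2\big[T(C-D)-2t^2D\big].$$

The coefficient $K$ has no fixed sign. To repair this, set $F=\min(t^2,1)$ and $M=m+2cFn$. The coefficient of $M$ in $\dot n$ is then $TC>0$. Almost everywhere,
$$\dot M=\Lambda n+(4ty-cTE+2cTCF)M,\tag{B.3}$$
where
$$\Lambda=K-4cF\big[cT(C-D)+4ty\big]-4c^2F^2TC+2(cF)^{\boldsymbol\cdot}.$$

We eliminate $cty$ with (2.2). For $t^2\le1$ the result is
$$\Lambda=4c^2t^4\big[(1-t^2)C+D\big]+\sigma^2t^2\big[(4+12t^2)C+2TD\big],$$
which is positive unless $t=0$. For $t^2>1$ it is
$$\Lambda=c^2\big[(8t^2-16)C+(8t^2+12)D\big]+\sigma^2\big[(20t^2-4)C-(10t^2-6)D\big].$$
In the second case, $E\ge0$ and (2.2) give $C/2\le D\le C|c|/\sigma$. Therefore
$$\Lambda\ge(10t^2-6)\,C\,\big(\tfrac12c^2-|c|\sigma+2\sigma^2\big)>0 .$$

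Both off-diagonal coefficients are thus non-negative. The cone $n,M\ge0$ is forward invariant for as long as $E\ge0$.

A vector tangent to $\Sigma_0$ is moved into $\ker\lambda$ by adding $-2t\,\delta\alpha\,V/(TD)$. This gives
$$n=\frac{\delta\eta}{2D},\qquad M=-\frac{1-2t^2+5t^4}{1-t^4}\,\delta\alpha .$$
Call a non-zero tangent vector *increasing* if $\delta\alpha\le0$ and $\delta\eta\ge0$. These are the vectors that lie in the cone.

**Lemma B.3.**

1. *On $\mathcal Y$, increasing vectors have $\delta\mu>0$. The only possible exception is the direction $\delta\alpha=0$ at the origin.*
2. *Increasing vectors are transverse to $\mathcal S^\pm$. Along an increasing path in $\Sigma_0$, the five sets occur in the order $\mathcal O^+,\mathcal S^+,\mathcal Y,\mathcal S^-,\mathcal O^-$, and each of $\mathcal S^\pm$ is met at most once.*

*Proof.* Near an equilibrium, take the variation at fixed $Y_0$ or $X_0$. Moving it into $\ker\lambda$ changes it by a relative amount $O(|V|)$, which decays exponentially. So $m$ agrees with $\delta\phi$ to leading order.

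For part 1, $M$ becomes strictly positive unless it starts at zero and $t\equiv0$. At late times the coefficient of $M$ in (B.3) is $-1$ plus an integrable function. Hence $\delta\mu=\lim e^sM>0$.

For part 2, the matrix in (B.2) tends exponentially to
$$\begin{pmatrix}-4/3&4/3\\2&0\end{pmatrix}.$$
Its decaying eigenvector has $m/n=(1-\sqrt7)/2$. This lies outside the limiting cone $n\ge0$, $m\ge-\frac23n$. So $m\to+\infty$, and the variation has a non-zero component along the unstable direction with $\delta\phi>0$.

By the description of the unstable branches in B.1, the path crosses $\mathcal S^+$ from $\mathcal O^+$ into $\mathcal Y$. It crosses $\mathcal S^-$ from $\mathcal Y$ into $\mathcal O^-$. The other three sets are open, so no other transitions occur. ∎

### B.3 Proof of Theorem 1

*The edges.* The origin lies in $\mathcal Y$. By Lemmas B.2 and B.3, the half-line $\eta=0$, $\alpha>0$ contains exactly one point $(\alpha_J,0)$ of $\mathcal S^+$, and the points before it lie in $\mathcal Y$.

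For $\alpha>0$, the lower boundary of $\Sigma_0$ has $E=0$ and $ty<0$, so it lies in $\mathcal O^+$. For $\alpha=0$ it is the LS$^+$ vacuum. Each vertical line with $0\le\alpha\le\alpha_J$ therefore meets $\mathcal S^+$ exactly once, at a point $\eta=-H(\alpha)\le0$. Transversality to all increasing vectors makes $H$ analytic, with $H'<0$.

This is the lower right edge of $\Diamond$. Its image under $\mathsf Z$ is the upper left edge, which lies in $\mathcal S^-$.

The map $\mathsf{ZP}$ sends $\alpha\to-\alpha$. It exchanges past and future and fixes the labels LS$^\pm$. So the lower left edge $\Gamma$ has past LS$^+$, and the upper right edge has past LS$^-$. This identifies all four vertices.

*The rest of the diamond.* Take a point in the left half of $\Diamond$ that is on neither of the closed edges in $\mathcal S^\pm$. It lies on an increasing path that starts at the bottom vertex, follows $\Gamma$, and then rises vertically to the upper left edge. By Lemma B.3 the point is in $\mathcal Y$. The symmetries give the corresponding statements for the right half and for the past.

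*The exterior.* Take a point of $\Sigma_0\setminus\Diamond$ with $\alpha\ge0\ge\eta$. Moving up, and then left along $\eta=0$ if necessary, gives an increasing path to the lower right edge. So the point is in $\mathcal O^+$ and is not regular. The other quadrants follow by symmetry.

*The mass.* The tangent to $\Gamma$, directed away from the vacuum vertex, is increasing, including at both endpoints. So $\mu$ has positive derivative along $\Gamma$. The closed edge meets $\mathcal S^+$ and $\mathcal S^-$ transversally at its endpoints. By A.3, $\mu\to-\infty$ at the first and $\mu\to+\infty$ at the second. ∎

Lemma B.3 also gives $\partial_\alpha\mu<0$ on $\mathcal Y$, and $\partial_\eta\mu>0$ away from the origin. So in the lower left quadrant, $\mu$ is negative on the $\eta$ axis and positive on the $\alpha$ axis. Its zero set there is a monotone arc from the origin to $p_0$, as used in section 4.1.

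## C Interface entropy for large deformations

### C.1 Removing the quadratic terms

Let
$$\Phi=\tfrac14e^{2A}\big(e^{-2\beta}+e^{4\beta}\big).$$
For flat flows $\Phi'=e^{2A}$, and $\Phi$ is proportional to the probe brane Kähler potential found by Johnson, Lovis and Page [18]. With AdS$_4$ slices, $\dot\tau=(T\sigma)^{-2}$, and (2.2) and (2.4) give
$$\dot\tau-\dot\Phi=I\equiv\frac1{T^2}\Big[\frac1{1+c}-\frac{c(1-t^2)y^2}{2(1+C)}-ty\Big].\tag{C.1}$$
The function $I$ is analytic at $\xi=0$, where it reduces to the integrand of $\mathcal I$. At each equilibrium it equals $\frac12L_*^3\dot A$.

By appendix A, at either kind of boundary,
$$\Phi=\tfrac12L_*e^{2A}-\tfrac16\mu^2-\tfrac13\mu(\mu A+\nu)+o(1),$$
with $\mu=0$ at an LS end. The limit (3.1) therefore exists, and
$$\tau_+=-\tfrac13\mu\nu-\tfrac13(1-\ln2)\mu^2+\mathcal R,$$
where
$$\mathcal R(p)=-\Phi(p)+\lim_{a\to\infty}\Big[\int_p^{A=a}I\,\mathrm ds-\frac{L_*^3}2\Big(a+\ln\frac2{L_*}-\frac12\Big)\Big].$$

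Put $U=-\mathcal R-\tau_-$ on $\Gamma$. Then
$$\frac{\mathcal C^I}{N^2}=\frac{\mu^2}3\big(B+1-\ln|2\mu|\big)+U .\tag{C.2}$$
The first law $\mathrm d\mathcal C^I=N^2\Theta$ becomes
$$\mathrm dU=\nu\,\mathrm d\mu-\mu\,\mathrm d\nu-\mu\,\mathrm d\mu=-\mu^2\,\mathrm dB .\tag{C.3}$$

### C.2 The logarithm and the constant

Let $p\in\Gamma$ tend to an endpoint $p_\infty$. Splitting the orbit at the exit plane $\Pi$ of A.3 gives
$$\begin{aligned}\mathcal R(p)={}&-\Phi(p)-\tfrac{27}{64}A(p)-\tfrac5{64}A_\Pi-\tfrac12\big(\ln2-\tfrac12\big)\\&+\int_p^\Pi\big(I-\tfrac{27}{64}\dot A\big)\mathrm ds+\int_\Pi^\infty\big(I-\tfrac12\dot A\big)\mathrm ds .\end{aligned}$$

The first integrand vanishes at the LS point. In the linear coordinates it is bounded by a sum of two exponentials, decaying away from the entry and exit times. By dominated convergence, its integral tends to the sum of the integrals over the orbit of $p_\infty$ and over the FGPW flow up to $\Pi$.

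The second integral is continuous on $\Pi$. So is
$$A_\Pi-\ln|\mu|=-\lim_{s\to\infty}\Big(\ln|\phi|+\int_\Pi^s\dot A\,\mathrm ds\Big),$$
which therefore tends to $\hat A_\Pi$.

Collecting terms,
$$\mathcal R(p)=\mathcal R(p_\infty)+\mathcal I-\tfrac5{64}\big(\ln|2\mu|-\tfrac12\big)-\tfrac{27}{64}\ln\tilde L+o(1).$$
The function $\tau_-$ is continuous on the closed edge, and $-N^2(\mathcal R+\tau_-)=\mathcal C_\pm$ at $p_\infty$. Hence
$$U=\tfrac5{64}\ln|2\mu|-\tfrac5{128}+\tfrac{27}{64}\ln\tilde L-\mathcal I+\frac{\mathcal C_\pm}{N^2}+o(1).\tag{C.4}$$

### C.3 Convergence

On $\Pi$, put $u_1=X_0^2$ and $u_2=X_0^\gamma$. By (A.2), $X_s=u_1u_2\,g(u_2)$. So A.3 shows that
$$\frac{B-b}{u_1},\qquad\frac{\mu^{-2}}{u_1},\qquad\frac{|\mu|^{-\gamma}}{u_2}$$
are analytic in $(u_1,u_2)$, and that the last two are non-zero at the origin. Together with (A.2), this proves the statement about $\zeta$.

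The analytic inverse function theorem now gives a convergent series
$$B=b+\sum_{j,k\ge0}B_{jk}\,|\mu|^{-2-2j-k\gamma}.$$
The coefficient $B_{01}$ is a non-zero multiple of $g(0)\,\partial B/\partial X_s$. It therefore vanishes at the vacuum end and is non-zero at the Janus end.

Integrating (C.3) term by term gives
$$U=2B_{00}\ln|\mu|+\text{const}-\sum_{(j,k)\ne(0,0)}\frac{2+2j+k\gamma}{2j+k\gamma}\,B_{jk}\,|\mu|^{-2j-k\gamma}.$$
Comparison with (C.4) fixes the constant and gives $B_{00}=\frac5{128}$. This is (4.5).

Substituting both series in (C.2) gives (4.4). The coefficient of $|\mu|^{-\gamma}$ is $\big(\frac13-\frac{2+\gamma}\gamma\big)B_{01}$, which vanishes exactly when $B_{01}$ does. This proves Theorem 3. ∎
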